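# A short proof that complex absorbing potentials approximate resonances

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Stefanov's theorem that, near the real axis, the resonances of a semiclassical black box Hamiltonian $P(h)$ and the eigenvalues of $P(h)-\mathrm iW$ approximate each other, multiplicities included. The proof rests on an orthonormal triangular basis and on the logarithmic derivative of one scalar function. It also improves the errors. When the absorbing potential $W$ is supported in the free region, the remainder in the counting estimate is $e^{-\gamma/h}$.

## 1 Introduction

Our aim is to simplify the justification of the *Complex Absorbing Potential* (CAP) method given by Stefanov [St3]. The method computes resonances of a Hamiltonian $P(h)$ as eigenvalues of $Q(h)=P(h)-\mathrm iW$, where $\operatorname{Re}W\ge0$ and $W$ vanishes in the trapping region. By [St3, Theorems 1 and 2], resonances and eigenvalues at distance at most $c\le h^M$ from the real axis match, with multiplicities, up to an error $h^{-N}\sqrt c$ and a small remainder.

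The proof in [St3] has two halves. The first turns generalized eigenfunctions of one operator into quasimodes of the other. To keep them independent, it splits the spectrum into clusters and imports from [St2] polynomial bounds on the spectral projections, along with an absorption estimate for a specially chosen complex scaling. The second half turns quasimodes into spectrum, using exponential resolvent bounds and the semiclassical maximum principle of [StV], [TZ], [St1]. The later works known to us, such as [KM] on the CAP method for Dirac operators and [Ga], [GMS] on quasimodes, also go through that maximum principle.

We keep the outline and replace both halves.

* We triangularize the operator on the *whole* spectral subspace in an orthonormal basis. Each basis vector satisfies the same energy identity as an eigenfunction, and so is small far from the black box. The off-diagonal entries are products of these small parts. The basis therefore consists of orthonormal quasimodes, and no clusters or projection bounds are needed.
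* We apply Landau's lemma on logarithmic derivatives to $1-\mathrm i\langle(Q-z)^{-1}v,v\rangle$, and to the same function for $P$. Its zeros contribute with a favorable sign, so it can be large only near a pole. No maximum principle and no resolvent bound below the real axis are needed.

One argument then gives both theorems of [St3]. It also replaces the threshold $e^{-h^{-2/3+\varepsilon}}$ in the counting theorem by $e^{-\gamma/h}$, which answers a question in the introduction of [St3]. One hypothesis of [St3] has to be stated more carefully; see Remark 2.

Several ingredients are borrowed. Triangular bases are classical for dissipative operators [GK]. Discarding zeros by their sign is the de la Vallée Poussin–Landau argument for the zeta function [T, Ch. III], and related factorizations underlie the Breit–Wigner formulas of [PZ]. The finite rank reduction in section 4 follows the idea of [Sj], testing on the orthogonal complement of the resonant states comes from [St1], and the splitting of angular momenta in section 6 goes back to [B].

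## 2 Main results

Fix $0<R_0<R_0'$ and $0<a_0<b_0$. Let $P_0(h)$ be a formally self-adjoint, classically elliptic, second order semiclassical differential operator on $\mathbf R^n$. It has smooth coefficients and principal symbol $p_0$, and equals $-h^2\Delta$ for $|x|\ge R_0'$. Let $P=P(h)$ be a black box operator equal to $P_0$ for $|x|>R_0$. Section 3 recalls the assumptions on $P$ and the exponent $n^\sharp\ge n$.

Let $R_0<R_1<R_2<R$, and let $W\in L^\infty$ satisfy

$$
\operatorname{supp}W\subset\{|x|\ge R_1\},\quad \operatorname{Re}W\ge0,\quad \operatorname{Re}W\ge\delta_0>0\ \text{ for }|x|>R_2,\quad |\operatorname{Im}W|\le C(\operatorname{Re}W)^{1/2}. \tag{1}
$$

Throughout, $Q$ is either $Q_\infty=P-\mathrm iW$ or $Q_R=P_R-\mathrm iW$, where $P_R$ is the Dirichlet realization of $P$ in $B(0,R)$. When $R_1\le R_0'$, we need $P$ to be non-trapping where $W$ is supported:

**(N)** If $|x|\ge R_1$ and $p_0(x,\xi)\in[a_0,b_0]$, then in at least one time direction the trajectory of $p_0$ through $(x,\xi)$ goes to infinity within $\{|x|>R_0\}$.

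Constants, and the threshold implicit in "for small $h$", never depend on the quantities $m,c,z_j,a,b$ below. All counting is with algebraic multiplicity.

**Theorem 1** *Let $c>0$ and $m\sqrt c\le h^{n^\sharp+1}$. Let $z_1,\dots,z_m\in[a_0,b_0]+\mathrm i[-c,0]$, and put $\mathcal E=\{\operatorname{Re}z_1,\dots,\operatorname{Re}z_m\}$. The following hold for small $h$.*

*(a) Assume that $R_0'<R_1$, and that the $z_j$ are resonances of $P$, none repeated more often than its multiplicity. Then $Q$ has at least $m$ eigenvalues within distance*

$$
Cm\,h^{-n^\sharp+1/2}\sqrt c+\omega(h)
$$

*of $\mathcal E$. Here $\omega(h)=e^{-\gamma/h}$, $\gamma=(R_1-R_0')/C_0$, and $C_0$ depends only on $P_0,R_0,R_0',a_0,b_0$.*

*(b) Assume that $R_1\le R_0'$ and (N) holds. Then (a) is true with $\omega(h)=O(h^\infty)$.*

*(c) Assume that the $z_j$ are eigenvalues of $Q$, none repeated more often than its multiplicity. Then $P$ has at least $m$ resonances within distance $Cm\,h^{-n^\sharp}\sqrt c$ of $\mathcal E$.*

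Write $N_P(\Omega)$ for the number of resonances in $\Omega$, and $N_Q(\Omega)$ for the number of eigenvalues of $Q$ there.

**Theorem 2** *Assume $R_0'<R_1$ or (N), and let $\omega(h)$ be as in Theorem 1. Let $\Omega=[a,b]+\mathrm i[-c,0]$, where $a_0\le a<b\le b_0$, $0<c\le h^{4n^\sharp+3}$ and $b-a\ge2c$. Then for small $h$,*

$$
N_Q(\Omega_-)\le N_P(\Omega)\le N_Q(\Omega_+), \tag{2}
$$

*where*

$$
\Omega_-=[a+c,b-c]+\mathrm i[-h^{4n^\sharp+1}c^2,0],\qquad \Omega_+=[a-d,b+d]+\mathrm i[-d,0],\qquad d=h^{-2n^\sharp}\sqrt c+\omega(h).
$$

**Remark 1.** Theorem 1 of [St3] follows from the case $m=1$, $c=-\operatorname{Im}z_1$. If $z_1$ is real, let $c\downarrow0$ at fixed $h$. In each part we gain a factor $h$, so the constants $C_1,C_2$ there can be taken equal to $1$ for small $h$. The factors $\log(1/h)$ and the term $e^{-B/h}$ disappear.

Theorem 2 of [St3] follows with $N=4n^\sharp+1$ and any $M\ge4n^\sharp+3$. Indeed, when $R_0'<R_1$ we have $d\le h^{-N}\sqrt c$ as soon as $c\ge e^{-2\gamma/h}$. The first inequality in (2) needs no lower bound on $c$.

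**Remark 2.** The introduction of [St3] and its proof of (b) use that $P$ is non-trapping outside the black box. Condition (N) expresses this. The formal hypothesis in [St3, section 2] asks only that the flow of $p_0$ on $\mathbf R^n$ be non-trapping, and under that hypothesis alone (b) is false.

To see this, take $n=1$ and $W=\mathbf 1_{|x|\ge R_1}$. Let $P_0=-h^2\partial_x^2+V_0$ and $P=P_0+V_1$, where $V_0,V_1$ are single bumps higher than $b_0$, supported in $(R_2,R_0')$ and $(-R_0,R_0)$ respectively. Then $P_0$ is non-trapping, while the well between the bumps gives $P$ resonances of width $O(h^\infty)$. An eigenfunction of $Q$ with a nearby eigenvalue of width $O(h^\infty)$ would be $O(h^\infty)$ on $|x|\ge R_1$. Every trajectory at these energies enters that set, so the eigenfunction would be $O(h^\infty)$ everywhere, which is impossible.

If $P$ is itself a smooth operator of the same type as $P_0$, we may take $P_0=P$ and let the trajectories in (N) cross $B(0,R_0)$, with the same proof.

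## 3 Black box assumptions and standard facts

As in [SjZ], [Sj], the operator $P$ is self-adjoint and bounded below on $\mathcal H=\mathcal H_{R_0}\oplus L^2(\mathbf R^n\setminus B(0,R_0))$. Elements of its domain $\mathcal D$ are $H^2$ outside the black box, where $P$ acts as $P_0$. The domain contains all $H^2$ functions vanishing near the black box, and $\mathbf 1_{B(0,R_0)}(P+\mathrm i)^{-1}$ is compact. The reference operator $P^\sharp$, obtained by placing $P$ on a large torus, is assumed to satisfy

$$
\operatorname{rank}\mathbf 1_{[-L,L]}(P^\sharp)\le CL^{n^\sharp/2}\Lambda\quad(L\ge1),\qquad \Lambda:=h^{-n^\sharp}. \tag{3}
$$

The size of the torus is immaterial, and we take it as large as needed.

Cut-off functions are smooth, take values in $[0,1]$, and are constant near the black box. We write $\|u\|_{>\rho}$ and $\|u\|_{(\rho,\rho')}$ for the $L^2$ norms over $|x|>\rho$ and $\rho<|x|<\rho'$. Inner products are linear in the first argument. All estimates are uniform in $E\in[a_0,b_0]$.

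Put $R_*=\max(R_0',R)+2$ and $\theta=\pi/8$. Let $P_\theta$ and $\Delta_\theta$ arise from $P$ and $\Delta$ by the complex scaling $r\mapsto r+\mathrm if(r)\tan\theta$. Here $f$ is smooth, $f=0$ on $[0,R_*]$, $f'>0$ on $(R_*,\infty)$, and $f(r)=r$ for large $r$. We recall the following from [SjZ] and [DZ, §4.5].

* $P_\theta$ has domain $\mathcal D$ and equals $P$ in $B(0,R_*)$. Outside that ball it is elliptic, and its principal symbol has non-positive imaginary part. For large $|x|$ it equals $-(1+\mathrm i\tan\theta)^{-2}h^2\Delta$.
* For $z$ in a fixed complex neighborhood $U$ of $[a_0,b_0]$, $P_\theta-z$ is Fredholm of index $0$. The eigenvalues of $P_\theta$ in $U$ are the resonances, with their multiplicities, and lie in $\operatorname{Im}z\le0$.
* Between cut-offs supported in $B(0,R_*)$, $(P_\theta-z)^{-1}$ equals the continuation of $(P-z)^{-1}$ from $\operatorname{Im}z>0$. The same holds for the free Laplacian.

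The scaled free Laplacian satisfies the non-trapping bound [GLS, Theorem 3.2]

$$
\|(-h^2\Delta_\theta-E)^{-1}\|_{L^2\to H^2_h}\le C/h. \tag{4}
$$

From now on $A$ denotes $Q$ or $P_\theta$. For $R_0<\rho<\rho'$, ellipticity gives

$$
\|u\|_{H_h^2(|x|>\rho')}\le C\big(\|(A-E)u\|+\|u\|_{>\rho}\big). \tag{5}
$$

For $Q_R$ we use this only away from $|x|=R$.

Finally, we recall Landau's lemma [T, §3.9, Lemma $\alpha$], together with Jensen's bound on the number of zeros.

**Lemma 1** *Let $D$ be holomorphic in $|z-z_0|\le8\tau$, with $D(z_0)\ne0$ and $|D|\le e^L|D(z_0)|$, $L>1$. Then $D$ has at most $CL$ zeros $\zeta$ in $|z-z_0|\le4\tau$, and, summing over them,*

$$
\Big|\frac{D'(z)}{D(z)}-\sum_\zeta\frac1{z-\zeta}\Big|\le\frac{CL}\tau\qquad\text{for }|z-z_0|\le2\tau .
$$

## 4 Properties of $Q$ and $P_\theta$

**Proposition 1** *There is $\tau\in(0,1)$ such that, for small $h$ and $z_0=E+\mathrm i\tau$, the resolvent $T=(A-z_0)^{-1}$ exists and*

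$$
T=T_0+T_1,\qquad \|T\|,\ \|T_1\|\le2/\tau,\qquad\|T_0\|\le1/(16\tau),\qquad\operatorname{rank}T_1\le C\Lambda .
$$

*Proof:* We first find a compactly supported cut-off $\psi$ with

$$
\|u\|\le C\|(A-E)u\|+C\|\psi u\|. \tag{6}
$$

For $A=Q$, take $\psi=1$ near $\overline{B(0,R_2)}$, supported in $B(0,R)$, and use $\delta_0\|u\|^2_{>R_2}\le-\operatorname{Im}\langle(Q-E)u,u\rangle$. For $A=P_\theta$, take $\psi=1$ on a ball outside which $P_\theta$ has constant coefficients. The Fourier transform gives $\|(1-\psi)u\|\le C\|(P_\theta-E)(1-\psi)u\|$, and by (5) the commutator contributes $O(h)(\|(P_\theta-E)u\|+\|u\|)$.

Let $K=\mathbf 1_{[-L,L]}(P^\sharp)\psi$. If $Ku=0$, then by (5),

$$
\|\psi u\|\le L^{-1}\|P^\sharp\psi u\|\le CL^{-1}\big(\|(A-E)u\|+\|u\|\big).
$$

Fix $L$ large. Then $\operatorname{rank}K\le C\Lambda$ by (3), and (6) gives $\|u\|\le C_*\|(A-E)u\|$ whenever $Ku=0$. Choose $\tau\le1/(32C_*)$, so small that the discs $|z-z_0|\le8\tau$ lie in $U$.

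Since $Q$ is a bounded dissipative perturbation of a self-adjoint operator, $\|(Q-z_0)^{-1}\|\le1/\tau$. For $P_\theta$, integration by parts and the sign of the principal symbol give $\operatorname{Im}\langle P_\theta u,u\rangle\le Ch\|u\|^2_{H^1_h(|x|>R_*)}$. With (5), this implies $\|(P_\theta-z_0)u\|\ge\tau\|u\|/2$ for small $h$, and the index is $0$. Thus $\|T\|\le2/\tau$ in both cases.

If $KTv=0$, then $\|Tv\|\le C_*\|v\|+C_*\tau\|Tv\|$, so $\|Tv\|\le2C_*\|v\|$. Let $\Pi$ be the orthogonal projection onto $\ker KT$, and set $T_0=T\Pi$, $T_1=T(I-\Pi)$. $\square$

For $\lambda=z-z_0$ with $|\lambda|\le8\tau$, we have $\|\lambda T_0\|\le1/2$ and $A-z=(I-\lambda T)(A-z_0)$. Define

$$
D(z)=\det\big((I-\lambda T)(I-\lambda T_0)^{-1}\big)=\det\big(I-\lambda T_1(I-\lambda T_0)^{-1}\big).
$$

Then $D(z_0)=1$ and $|D|\le e^{C\Lambda}$. Hence $(A-z)^{-1}$ is meromorphic in the disc. By the Weinstein–Aronszajn formula [K, IV.6], the zeros of $D$ are the eigenvalues of $A$, with multiplicities. Lemma 1, applied in finitely many discs, gives

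$$
\#\{\text{eigenvalues of $A$ within distance $\tau$ of }[a_0,b_0]\}\le C\Lambda. \tag{7}
$$

Given a unit vector $v$, let $S=\langle T\,\cdot\,,v\rangle v$ and

$$
D_v(z)=\det\big((I-\lambda T-\mathrm iS)(I-\lambda T_0)^{-1}\big).
$$

This function is also holomorphic and bounded by $e^{C\Lambda}$. Since $S$ has rank one,

$$
\Phi(z):=1-\mathrm i\langle(A-z)^{-1}v,v\rangle=\det\big(I-\mathrm iS(I-\lambda T)^{-1}\big)=\frac{D_v(z)}{D(z)}. \tag{8}
$$

## 5 From quasimodes to eigenvalues

Let $\hat A=Q$ if $A=Q$, and $\hat A=P$ if $A=P_\theta$.

**Proposition 2** *Let $E_1,\dots,E_m\in[a_0,b_0]$ and $\varepsilon>0$. Let $v_1,\dots,v_m\in\mathcal D(\hat A)$ be supported in $B(0,R)$ and satisfy*

$$
\|(\hat A-E_j)v_j\|\le\varepsilon,\qquad\Big\|\sum\beta_jv_j\Big\|\ge\tfrac12|\beta|\quad\text{for all }\beta\in\mathbf C^m. \tag{9}
$$

*There is a constant $C_1\ge1$ such that, if $d:=C_1m\Lambda\varepsilon\le\tau$, then $A$ has at least $m$ eigenvalues within distance $d$ of $\{E_1,\dots,E_m\}$.*

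*Proof:* Suppose there are fewer. Then some unit vector $v=\sum\beta_jv_j$ is orthogonal to all of their generalized eigenspaces. The polar part of the resolvent at an eigenvalue takes values in its generalized eigenspace. So the function $\Phi$ in (8) has no pole within distance $d$ of any $E_j$. Since $1=\sum\beta_j\langle v_j,v\rangle$ and $|\beta|\le2$, some $j$ satisfies $|\langle v_j,v\rangle|^2\ge1/(4m)$. Put $E=E_j$.

For $\operatorname{Im}z>0$ we may replace $A$ by $\hat A$ in the definition of $\Phi$. With $w=(\hat A^*-\bar z)^{-1}v$, dissipativity gives

$$
\operatorname{Re}\Phi(z)=1+\operatorname{Im}\langle(\hat A^*-\bar z)w,w\rangle\ge1+\operatorname{Im}z\,\|w\|^2,\qquad|\Phi(z)|\le1+\frac1{\operatorname{Im}z}. \tag{10}
$$

At $z=E+\mathrm i\varepsilon$ we have $|\langle v_j,v\rangle|=|\langle(\hat A-z)v_j,w\rangle|\le2\varepsilon\|w\|$. Therefore

$$
|\Phi(E+\mathrm i\varepsilon)|\ge\frac1{16m\varepsilon}. \tag{11}
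$$

By (10), $|D_v(z_0)|\ge1$, so Lemma 1 applies to both $D$ and $D_v$ with $L=C\Lambda$. Cancel their common zeros. For $z=E+\mathrm iy$, $0<y\le\tau$, we obtain

$$
\partial_y\log|\Phi(z)|=\sum_{\text{zeros }\zeta}\frac{\operatorname{Im}(z-\zeta)}{|z-\zeta|^2}-\sum_{\text{poles }\zeta}\frac{\operatorname{Im}(z-\zeta)}{|z-\zeta|^2}+O(\Lambda),
$$

where each sum has $O(\Lambda)$ terms. By (10), all zeros and poles lie in $\operatorname{Im}\zeta\le0$. Thus the first sum is non-negative, and each pole has $|z-\zeta|\ge|E-\zeta|>d$. Consequently

$$
\partial_y\log|\Phi(E+\mathrm iy)|\ge-C\Lambda/d .
$$

Integrate from $y=\varepsilon$ to $y=d/\Lambda$, and use (10) and (11):

$$
\frac1{16m\varepsilon}\le e^C|\Phi(E+\mathrm id/\Lambda)|\le\frac{2e^C\Lambda}d=\frac{2e^C}{C_1m\varepsilon}.
$$

This is a contradiction if $C_1>32e^C$. $\square$

We will take $v_j=\chi u_j$ with $u_j$ orthonormal. The second condition in (9) then holds whenever $\sum\|(1-\chi)u_j\|^2\le1/4$.

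## 6 An estimate outside the black box

For $Q$, the imaginary part of $\langle Qu,u\rangle$ directly controls $u$ far from the black box. Here we prove a substitute for $P_\theta$.

**Proposition 3** *Let $R_0<\rho\le R_*-1$. Assume either (a) $\rho>R_0'$, or (b) condition (N) holds with $\rho$ in place of $R_1$. Then for small $h$, $u\in\mathcal D$ and $g=(P_\theta-E)u$,*

$$
\|u\|^2_{>\rho}\le C\big(h^{-1}|\operatorname{Im}\langle g,u\rangle|+h^{-2}\|g\|^2+\omega_1^2\|u\|^2\big). \tag{12}
$$

*In case (a), $\omega_1=e^{-(\rho-R_0')/(C_0h)}$, with $C_0$ depending only on $P_0,R_0,R_0',a_0,b_0$. In case (b), $\omega_1=O(h^\infty)$.*

*Proof of (a):* Put $s=\rho-R_0'$, $\mu=(a_0s/\rho)^{1/2}$ and $\gamma_1=\mu s/8$.

*Step 1: outgoing solutions.* Let $w$ be an outgoing solution of $(-h^2\Delta-E)w=0$ in $|x|>R_0'$. Its flux $J=h\operatorname{Im}\int_{|x|=r}\bar w\,\partial_rw\,dS$ does not depend on $r$. We claim that

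$$
\|w\|^2_{(\rho,R_*)}\le CJ+Ce^{-2\gamma_1/h}\|w\|^2_{(R_0',\rho)}. \tag{13}
$$

It is enough to treat one spherical harmonic, with constants independent of its degree. Its coefficient is $r^{(1-n)/2}v(r)$, where

$$
v=\alpha\sqrt{\pi t/2}\,H^{(1)}_\nu(t),\qquad t=\sqrt E\,r/h,\qquad \nu\ge0,\qquad J=\sqrt E\,|\alpha|^2 .
$$

We use two classical facts [Wa, §13.74]: $|H_\nu^{(1)}(t)|^2\le\frac2\pi(t^2-\nu^2)^{-1/2}$ for $t>\nu$, and $t|H^{(1)}_\nu(t)|^2$ decreases when $\nu>1/2$. Put $\rho_k=R_0'+ks/4$.

If $h\nu\le\sqrt E\rho_3$, the first fact gives $|v(r)|^2\le CJ$ for $r\ge\rho$.

If $h\nu>\sqrt E\rho_3$, then $y=|v|^2$ is decreasing. On $(R_0',\rho_2]$, Bessel's equation gives, for small $h$,

$$
h^2y''\ge2\big(h^2(\nu^2-\tfrac14)r^{-2}-E\big)y\ge\mu^2y .
$$

Since $y'(\rho_2)\le0$, it follows that $y(r)\ge y(\rho_2)\cosh(\mu(\rho_2-r)/h)$ there. Integrating over $(R_0',\rho_1)$, we get

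$$
\sup_{r\ge\rho}y(r)\le y(\rho_2)\le Ce^{-2\gamma_1/h}\int_{R_0'}^{\rho_1}y\,dr.
$$

This proves (13).

*Step 2: removing the source.* Put $Y=\|u\|_{>\rho}$ and $\tilde u=(-h^2\Delta_\theta-E)^{-1}\mathbf 1_{|x|>R_0'}g$. By (4), $\|\tilde u\|_{H^2_h}\le Ch^{-1}\|g\|$. In $|x|>R_0'$, the function $w=u-\tilde u$ solves $(-h^2\Delta_\theta-E)w=0$. For any cut-off $\varphi$ equal to $1$ near $\overline{B(0,R_0')}$ and supported in $B(0,R_*)$, we therefore have

$$
(1-\varphi)w=(-h^2\Delta_\theta-E)^{-1}[h^2\Delta,\varphi]w .
$$

The scaled and outgoing resolvents agree in $B(0,R_*)$. So on $R_0'<|x|<R_*$, $w$ is the restriction of an outgoing solution, and (13) applies.

Now fix $\varphi$ radial and equal to $1$ near $\overline{B(0,\rho)}$. The same identity, with (4) and interior ellipticity, gives $\|w\|_{>R_*}\le C\|w\|_{(\rho,R_*)}$. Hence

$$
Y^2\le C\big(J+h^{-2}\|g\|^2+e^{-2\gamma_1/h}\|u\|^2_{(R_0',\rho)}\big).
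$$

To estimate $J$, let $\mathcal F(v)=-h^2\operatorname{Im}\int\varphi'(r)\,\bar v\,\partial_rv\,dx$. Then $\mathcal F(w)=hJ$, and the symmetry of $P$ gives $\mathcal F(u)=-\operatorname{Im}\langle g,\varphi u\rangle$. By (5) and the bound on $\tilde u$,

$$
|\mathcal F(w)-\mathcal F(u)|\le C\|g\|\,(Y+h^{-1}\|g\|).
$$

Also $|\langle g,(1-\varphi)u\rangle|\le\|g\|Y$. Thus $J\le h^{-1}|\operatorname{Im}\langle g,u\rangle|+Ch^{-1}\|g\|Y+Ch^{-2}\|g\|^2$. Absorbing $Y$, we arrive at

$$
Y^2\le C\big(h^{-1}|\operatorname{Im}\langle g,u\rangle|+h^{-2}\|g\|^2+e^{-2\gamma_1/h}\|u\|^2_{(R_0',\rho)}\big). \tag{14}
$$

This is (12) with $\omega_1=e^{-\gamma_1/h}$. Moreover, $\gamma_1\ge s/C_0$ as long as $s$ is bounded away from $0$.

*Step 3: small $s$.* This step serves only to keep $C_0$ uniform as $\rho\downarrow R_0'$. For small $\eta>0$ and $0<\kappa\le\eta$, let $q=p_0(x,\xi+2\mathrm i\kappa x)-E$. For $|x|\ge R_0'$ we have $H_{p_0}^2|x|^2=8p_0$. So on $\{q=0\}$, in the shell $\big||x|-R_0'\big|\le\eta$,

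$$
\{\operatorname{Re}q,\operatorname{Im}q\}=\kappa\big(H^2_{p_0}|x|^2+O(\kappa^2)\big)=\kappa\big(8E+O(\eta)\big)>0 .
$$

Fix such an $\eta<\min(1,R_0'-R_0)$. The inequality is Hörmander's condition for the weight $\phi=\kappa(|x|^2-R_0'^2)$. The standard Carleman estimate [Z, §7.2] then gives, for $v$ supported in the shell and small $h$,

$$
h^{1/2}\|e^{\phi/h}v\|\le C_\kappa\|e^{\phi/h}(P_0-E)v\| .
$$

Let $s\le\eta/2$. Take $v=\chi u$, where $\chi=1$ for $R_0'-\eta/2\le|x|\le\rho+s/2$ and $\chi$ is supported in $R_0'-\eta<|x|<\rho+s$. Estimating the commutator by (5), we get

$$
\|u\|_{(R_0',\rho)}\le Ch^{-1/2}\big(e^{C'\kappa s/h}(Y+\|g\|)+e^{-\kappa/(C'h)}\|u\|\big),
$$

where $C'$ depends only on $R_0'$ and $\eta$. Since $\gamma_1$ is comparable to $s^{3/2}$, we can choose $\kappa=s/C''$, with $C''$ independent of $s$, so that $C'\kappa s\le\gamma_1/2$. Substitute in (14) and absorb $Y$. This gives (12) with $\omega_1=e^{-s/(C'C''h)}$.

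*Proof of (b):* Put $\hat\rho=R_0'+1$. By (a), we may assume $\rho\le R_0'$. Every trajectory of energy $E$ starting over $\rho\le|x|\le\hat\rho$ reaches $\hat\rho<|x|<R_*$, in one time direction, while staying where $P_\theta=P_0$. The elliptic and propagation estimates [DZ, Theorems E.33 and E.47] therefore give

$$
\|u\|_{(\rho,\hat\rho)}\le C\|u\|_{>\hat\rho}+Ch^{-1}\|g\|+O(h^\infty)\|u\| .
$$

Now apply (a) with $\hat\rho$ in place of $\rho$. $\square$

## 7 Proof of Theorem 1

Let $A=P_\theta$ in (a) and (b), and $A=Q$ in (c). By (7), $m\le C\Lambda$. Choose an $m$-dimensional invariant subspace on which $A$ has the eigenvalues $z_1,\dots,z_m$. By Schur's theorem, it has an orthonormal basis with

$$
Au_j=z_ju_j+\sum_{i<j}t_{ij}u_i .
$$

Put $E_j=\operatorname{Re}z_j$ and $g_j=(A-E_j)u_j$. Orthonormality gives

$$
\operatorname{Im}\langle g_j,u_j\rangle=\operatorname{Im}z_j,\qquad\|g_j\|^2\le c^2+\sum_{i<j}|t_{ij}|^2. \tag{15}
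$$

For $i<j$, the vector $Au_i$ is orthogonal to $u_j$. Hence

$$
t_{ij}=\langle Au_j,u_i\rangle-\langle u_j,Au_i\rangle. \tag{16}
$$

The self-adjoint part of $A$, and with it the whole black box, drops out of (16).

*Proof of (c):* By (15), $\|(\operatorname{Re}W)^{1/2}u_j\|^2\le c$. By (16), $|t_{ij}|=2|\langle(\operatorname{Re}W)u_j,u_i\rangle|\le2c$. Thus $\|g_j\|^2\le5mc^2\le c$, and (1) gives

$$
\|Wu_j\|+\|u_j\|_{>R_2}\le C\sqrt c .
$$

Take $\psi=1$ near $\overline{B(0,R_2)}$, supported in $B(0,R)$. By (5),

$$
(P-E_j)\psi u_j=\psi g_j+\mathrm i\psi Wu_j+[P_0,\psi]u_j=O(\sqrt c).
$$

Also $\sum\|(1-\psi)u_j\|^2\le Cmc=o(1)$. Apply Proposition 2 to $P$ with $v_j=\psi u_j$ and $\varepsilon=C\sqrt c$. Here $d=Cm\Lambda\sqrt c=O(h)$, so $d\le\tau$, and (c) follows.

*Proof of (a) and (b):* In case (a), let $\rho=(R_0'+R_1)/2$. In case (b), escaping to infinity within $|x|>R_0$ is an open condition. By compactness, (N) therefore still holds with some $\rho\in(R_0,R_1)$ in place of $R_1$. Fix $\rho'\in(\rho,R_1)$ and write $[u]=\|u\|_{H^2_h(|x|>\rho')}$.

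The operator $P_\theta-P$ has order two and is supported in $|x|\ge R_*$. So (16) gives $|t_{ij}|\le C[u_i][u_j]$. Combining this with (5), (12), (15) and $c\le h$, we obtain

$$
[u_j]^2\le C_2\big(c/h+\omega_1^2\big)+C_2h^{-2}[u_j]^2\sum_{i<j}[u_i]^2. \tag{17}
$$

Let $\sigma^2=2C_2(c/h+\omega_1^2)$. Since $mc\le h^{2n^\sharp+2}$ and $m\le C\Lambda$, we have $m\sigma^2=O(h^3)$. If $[u_i]\le\sigma$ for all $i<j$, the last term of (17) is at most $[u_j]^2/2$ for small $h$, so $[u_j]\le\sigma$. By induction this holds for every $j$. Then (15) yields

$$
\|g_j\|\le c+C\sqrt m\,\sigma^2\le Ch\sigma .
$$

Take $\chi=1$ near $\overline{B(0,\rho')}$, supported in $B(0,R_1)$. Since $W\chi=0$,

$$
(Q-E_j)\chi u_j=\chi g_j+[P_0,\chi]u_j=O(h\sigma),\qquad\sum\|(1-\chi)u_j\|^2\le m\sigma^2=o(1).
$$

Proposition 2 gives at least $m$ eigenvalues of $Q$ within distance

$$
Cm\Lambda h\sigma\le Cm\Lambda\sqrt{hc}+C\Lambda^2\omega_1
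$$

of $\mathcal E$. This distance is $o(1)$, so the proposition does apply. In case (b), the last term is $O(h^\infty)$. In case (a), it is at most $e^{-(R_1-R_0')/(4C_0h)}$ for small $h$, and we rename $C_0$. $\square$

## 8 Proof of Theorem 2

All resonances and eigenvalues in question lie in $\operatorname{Im}z\le0$.

List the $m=N_P(\Omega)$ resonances in $\Omega$. By (7), $m\le C\Lambda$, so $m\sqrt c\le Ch^{n^\sharp+3/2}\le h^{n^\sharp+1}$. By Theorem 1(a) or (b), $Q$ has at least $m$ eigenvalues within distance $Ch^{1/2}\Lambda^2\sqrt c+\omega(h)\le d$ of $[a,b]$. They lie in $\Omega_+$.

Next, list the $m=N_Q(\Omega_-)\le C\Lambda$ eigenvalues in $\Omega_-$, and apply Theorem 1(c) with $h^{4n^\sharp+1}c^2$ in place of $c$. It gives at least $m$ resonances within distance $C\Lambda^2h^{2n^\sharp+1/2}c\le c$ of $[a+c,b-c]$. They lie in $\Omega$. $\square$
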